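\documentclass{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Hq{{\mathbb H}}
\def\K{{\mathbb K}}
\def\A{{\mathbb A}}
\def\cB{{\cal B}}
\def\Or{{\rm O}}
\def\U{{\rm U}}
\def\Sp{{\rm Sp}}
\def\GL{{\rm GL}}
\def\SOS{{\rm SO}^*}
\def\eps{\varepsilon}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\detR}{{\det}_{\R}\,}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\large\bf #1}\nopagebreak\medskip\nopagebreak}

\begin{document}

\begin{center}
{\large\bf Matrix beta-integrals by one substitution\\
and the Plancherel formula for Berezin kernel representations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\medskip

This note gives a short proof of the main results of Neretin \cite{N}. These
are the evaluation of matrix beta-integrals over the ten series of classical
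noncompact symmetric spaces, and the resulting Plancherel formula for the
Berezin kernel representations of $\Or(p,q)$ in the square integrable range.

The integrands depend only on the pivots $t_k$ and $z_k$ of two matrices $T$
and $Z$. We take the coefficients of Gaussian elimination in $Z$ as variables of
integration. Then $\re z_k$ becomes $1+t_k$ plus a sum of squares, different
pivots depend on different variables, and the integral falls into elementary
factors. The same substitution serves all ten series.

\smallskip

{\bf The structure of the paper.} The integrals are stated in \S0. In \S1 we
set up coordinates on $\Or(p,q)/\Or(p)\times\Or(q)$. The substitution is
Lemma 2.1, and \S3 carries it over to the other series. The Plancherel formula
(Theorem 4.2) is proved in \S4, without using \S3. Apart from classical beta-integrals,
we quote only standard facts on spherical functions, listed in 4.1.

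\sect{\S 0. The Integrals}

{\bf 0.0. Notation.} We write $[X]_k$ for the upper left $k\times k$ corner of a
matrix $X$. The $k$-th {\it pivot} $x_k$ of $X$ is the Schur complement of
$[X]_{k-1}$ in $[X]_k$. Over $\R$ or $\C$ it equals $\det[X]_k/\det[X]_{k-1}$, so
that, with $\lambda_{p+1}=0$,
$$\prod_{k=1}^p\det[X]_k^{\lambda_k-\lambda_{k+1}}=\prod_{k=1}^p x_k^{\lambda_k}.$$
Our pivots have positive real parts, and we use principal powers.
The measure $dX$ is the product of the Euclidean measures on the independent entries
of $X$. The parameters $\lambda_k,\sigma_k,\tau_k$ are complex.

\medskip

{\bf 0.1. The series $\Or(p,q)$.} Let $m=q-p\ge0$. Consider real matrices
$T=T^t>0$ and $S=-S^t$ of size $p\times p$, and $L$ of size $p\times m$. Put
$$Z=1+T+LL^t+S,\qquad d\nu=\det T^{-(p+q)/2}\,dT\,dS\,dL,$$
and let $t_k$, $z_k$ be the pivots of $T$, $Z$.

\smallskip

{\sc Theorem 0.1.} {\it If the arguments of the gamma functions in the numerator
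have positive real parts, then the following integral converges absolutely and}
\begin{equation}
\int\prod_{k=1}^p t_k^{\lambda_k}z_k^{-\sigma_k}\,d\nu
=\prod_{k=1}^p\pi^{k-1+m/2}\,
\frac{\Gamma(\lambda_k-\frac{q+k}2+1)\,\Gamma(\sigma_k-\lambda_k-\frac{p-k}2)}
{\Gamma(\sigma_k-p+k)}.\tag{0.1}
\end{equation}

This is \cite[(0.7)]{N}, where the variables are $M=T+LL^t$, $N=S$ and $L$.

\medskip

{\bf 0.2. The ten series.} Let $\K=\R,\C$ or $\Hq$, and $d=\dim\K$. Adjoin to $\K$
an element $\eps$ as in the table, obtaining a real algebra $\A=\K\oplus\K\eps$ of
dimension $D$. In the first line $\A=\K$, and we read $\K\eps$ as $0$.
Elements of $\K$ are called {\it even}, and those of $\K\eps$ {\it odd}. Extend the
conjugation of $\K$ to an anti-involution $*$ of $\A$ by $\eps^*=\eps^{-1}$.
Put $\re(u+u'\eps)=\re u$, $|u+u'\eps|^2=|u|^2+|u'|^2$, and
$$E=\{c\in\K\eps:\ c^*=-c\},\qquad e=\dim E.$$

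\begin{center}\small
\begin{tabular}{l|c|l|c|c|c|l}
group&$\K$&$\eps$&$D$&$e$&$m$&in \cite{N}\\ \hline
$\GL(p,\K)$&any&absent&$d$&0&0&(0.1)--(0.3)\\
$\U(p,q,\K)$&any&central, $\eps^2=1$&$2d$&$d-1$&$q-p$&(0.4)--(0.9)\\
$\Sp(2p,\R)$&$\R$&central, $\eps^2=-1$&2&1&0&(0.10)\\
$\SOS(4p+2m)$&$\Hq$&central, $\eps^2=-1$&8&1&$0,1$&(0.15), (0.18)\\
$\Sp(2p,\C)$&$\C$&$\eps u=\bar u\eps$, $\eps^2=-1$&4&2&0&(0.11)\\
$\Or(2p+m,\C)$&$\C$&$\eps u=\bar u\eps$, $\eps^2=1$&4&0&$0,1$&(0.14), (0.17)
\end{tabular}
\end{center}
Here $\U(p,q,\K)$ stands for $\Or(p,q)$, $\U(p,q)$, $\Sp(p,q)$.

Now let $T=T^*>0$ and $L$ have even entries, and let $S=-S^*$ have odd entries. The
sizes are as before. Let $t_k$, $z_k$ be the pivots of $T$ and
$Z=1+T+LL^*+S$. We shall see that $z_k\in\R\oplus E$. Put
\begin{gather*}
n_k=dm+D(k-1),\qquad \kappa=1+e+\tfrac12n_p,\qquad
d\nu=(t_1\cdots t_p)^{-\kappa}\,dT\,dS\,dL,\\
a_k=\lambda_k+1-\kappa+\tfrac d2(p-k),\quad
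b_k=\sigma_k-\lambda_k-\tfrac d2(p-k),\quad
\omega_k=\sigma_k-\tfrac D2(p-k).
\end{gather*}

{\sc Theorem 0.2.} {\it If all $\re a_k$ and $\re b_k$ are positive, then}
\begin{equation}
\int\prod_{k=1}^p t_k^{\lambda_k}|z_k|^{-\sigma_k}\,d\nu
=\prod_{k=1}^p\pi^{(n_k+e)/2}\,\frac{\Gamma(a_k)\Gamma(b_k)}{\Gamma(\omega_k-e)}
\cdot\frac{\Gamma((\omega_k-e)/2)}{\Gamma(\omega_k/2)}.\tag{0.2}
\end{equation}
{\it For $e=1$ identify $\R\oplus E$ with $\C$, and put
$\sigma_k'=\sigma_k-\frac D4(p-k)$, $\tau_k'=\tau_k-\frac D4(p-k)$. If all
$\re a_k$ and $\re(b_k+\tau_k)$ are positive, then}
\begin{equation}
\int\prod_{k=1}^p t_k^{\lambda_k}z_k^{-\sigma_k}\bar z_k^{\,-\tau_k}\,d\nu
=\prod_{k=1}^p 2^{2-\sigma_k'-\tau_k'}\pi^{1+n_k/2}\,
\frac{\Gamma(a_k)\Gamma(b_k+\tau_k)}{\Gamma(\sigma_k')\Gamma(\tau_k')}.\tag{0.3}
\end{equation}
{\it Both integrals converge absolutely.}

\smallskip

These two formulas contain the whole list in \cite[\S0]{N}. The dictionary, with
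corrections to some misprints, is in 3.3.

\medskip

{\bf 0.3. Earlier work.}
a) Integration over one row of a matrix at a time is the method of Hua
\cite{Hua}. The triangular substitution $T=CC^*$ is the one by which Gindikin
\cite{Gi} evaluated the gamma function of a cone. We use both. See \cite{N3} for
a survey.

b) The closest proof is that of \cite{N}, which also goes row by row. There each
step produces a quadratic form whose positivity and determinant must be found
by block matrix calculations (Lemmas 5.1 and 6.1 of \cite{N}, with variants for the
other series). For $\Or(p,q)$ our variables remove this step, and for all other
series they reduce it to the single identity (3.3).

c) For hermitian spaces the Plancherel formula was announced by Berezin
\cite{Be} and proved by Unterberger and Upmeier \cite{UU}; see also \cite{AZ}.
Rank one is treated in \cite{DH}. Real domains were treated in the Jordan
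theoretic setting by van Dijk and Pevzner \cite{DP} and by Zhang \cite{Z1}; see also
\cite{FP}. Zhang \cite{Z2} found another proof, through a Bernstein--Sato identity
for Cherednik operators and a limit $\alpha\to\infty$. These works concern the
Berezin function, that is, the case of equal $\sigma_k$. They also reach exceptional
spaces or general root multiplicities, which we do not consider.
The Plancherel formula for small $\alpha$ is in \cite{N2}.

d) The algebras $\A$ are Wall's ten real graded division algebras \cite{Wa}. Their
correspondence with the ten series of symmetric spaces is well known \cite{Ba}.
We need only the multiplication rules in the table.

\sect{\S 1. A Model of the Space $\Or(p,q)/\Or(p)\times\Or(q)$}

The model is that of \cite[\S3]{N}. We derive the facts we need directly.

\medskip

{\bf 1.1. Coordinates.} Realize $G=\Or(p,q)$ as the group of the form
$Q=x^ty-v^tv$ on columns $(x,v,y)\in\R^p\oplus\R^m\oplus\R^p$. The symmetric space
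$G/K$ consists of the $p$-dimensional subspaces on which $Q$ is positive definite.
Since $Q\le0$ when $x=0$, each of them is a graph
$$P=\{(x,L^tx,Rx)\},$$
and the matrix of $Q$ on it is $T=\frac12(R+R^t)-LL^t$. Thus $R=T+LL^t+S$ with
$S=-S^t$. So the triples $(T,S,L)$ of 0.1 are coordinates on $G/K$, and $Z=1+R$.
The group $K=\Or(p)\times\Or(q)$ is the stabilizer of the point $o=(1,0,0)$.

\medskip

{\bf 1.2. The Berezin function.} View $P$ as the graph of a contraction
$\zeta:o\to o^\perp$. The Berezin function is the $K$-invariant function
$\cB_\alpha(P)=\det(1-\zeta\zeta^t)^\alpha$. Let $\Delta(P,P')$ be the determinant of
the matrix of $Q$-products of bases of $P$ and $P'$. The ratio
$\Delta(P,P)\Delta(o,o)/\Delta(P,o)^2$ does not depend on the bases. For an orthonormal
basis of $o$ and its lift to $P$, it is $\det(1-\zeta\zeta^t)$. In the coordinate $x$
the three matrices are $T$, $1$ and $Z/2$. Hence
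\begin{equation}
\cB_\alpha=4^{p\alpha}\prod_{k=1}^p t_k^{\alpha}z_k^{-2\alpha}.\tag{1.1}
\end{equation}

{\bf 1.3. Spherical functions.} Let $g$ be lower triangular with diagonal
$e^{r_1},\dots,e^{r_p}$, let $H$ be a $p\times m$ matrix, and let $Y=-Y^t$. The maps
sending $(x,v,y)$ to
$$((g^t)^{-1}x,\ v,\ gy)\qquad\mbox{and}\qquad(x,\ v+H^tx,\ y+2Hv+HH^tx+Yx)$$
preserve $Q$. They generate the solvable factor of an Iwasawa decomposition of
$G$, whose split torus consists of the diagonal $g$. They send the point $(T,S,L)$ to
$$(gTg^t,\ gSg^t,\ gL)\qquad\mbox{and}\qquad(T,\ S+Y+HL^t-LH^t,\ L+H).$$
This action is transitive, and the Jacobians are $\det g^{p+q}$ and $1$. So $\nu$ is
the invariant measure on $G/K$. The torus component of a point is given by
$e^{2r_k}=t_k$.

The positive roots are $r_k\pm r_l$ $(k>l)$, of multiplicity $1$, and $r_k$, of
multiplicity $m$. Their half-sum has coordinates $\rho_k=k-1+m/2$. Therefore the
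spherical function with Harish-Chandra parameter $2s\in\R^p$ is
\begin{equation}
\varphi_s(P)=\int_K u_s(gP)\,dg,\qquad u_s=\prod_{k=1}^p t_k^{\rho_k/2+is_k},
\tag{1.2}
\end{equation}
where $dg$ is the Haar measure of total mass $1$.

\sect{\S 2. Calculation for the Series $\Or(p,q)$}

{\bf 2.1. The substitution.}
{\sc Lemma 2.1.} {\it The pivots $t_k>0$ can be completed by vectors
$h_k\in\R^{m+2k-2}$ to global coordinates on the space of triples $(T,S,L)$, in which}
$$z_k=1+t_k+|h_k|^2,\qquad
dT\,dS\,dL=\prod_{k=1}^p t_k^{(p-k)/2}z_k^{p-k}\,dt_k\,dh_k.$$

{\sc Proof.} Write $T=CC^t$, where $C$ is lower triangular with diagonal entries
$\sqrt{t_k}$. To the left of the diagonal, the $k$-th row of $T$ is that of $C$
multiplied by $[C]_{k-1}^t$. Also $T_{kk}=t_k+\sum_{j<k}C_{kj}^2$. So
\begin{equation}
dT=\prod_k t_k^{(p-k)/2}dt_k\prod_{j<k}dC_{kj}.\tag{2.1}
\end{equation}
Join $L$ and $C$ into one matrix $W=(L\ \ C)$. Then $Z=1+WW^t+S$, and for every row $y$
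\begin{equation}
yZy^t=|y|^2+|yW|^2.\tag{2.2}
\end{equation}
In particular all corners of $Z$ have positive determinant.

The $k$-th row of $W$ is $(w,\sqrt{t_k},0,\dots,0)$ with $w\in\R^{m+k-1}$. Let
$v\in\R^{k-1}$ be the part of the $k$-th row of $S$ to the left of the diagonal. Fix the
variables $t_j,w,v$ of all earlier rows. They determine $Z_0=[Z]_{k-1}$ and the upper
left $(k-1)\times(m+k-1)$ block $W_0$ of $W$. Replace $(w,v)$ by $h_k=(\eta,\xi)$, where
\begin{equation}
\xi Z_0+wW_0^t+v=0,\qquad \eta=w+\xi W_0.\tag{2.3}
\end{equation}
This is a linear bijection. Passing first from $v$ to $\xi$ and then from $w$ to $\eta$, we get
$$dw\,dv=\det Z_0\,dh_k=z_1\cdots z_{k-1}\,dh_k.$$
The first equation in (2.3) says that $(\xi,1)[Z]_k=(0,\dots,0,z_k)$. So for
$y=(\xi,1,0,\dots,0)$ we have $yZy^t=z_k$, while $yW=(\eta,\sqrt{t_k},0,\dots,0)$.
Now (2.2) reads
$$z_k=1+|\xi|^2+|\eta|^2+t_k.$$
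The change of variables is block triangular with respect to the rows, so its Jacobian
is the product of the Jacobians found for $k=1,\dots,p$. \qed

{\bf 2.2. Proof of Theorem 0.1.} For $\re a>0$, $\re b>0$ and $c=a+b+n/2$ we have
Dirichlet's integral
\begin{equation}
\int_{t>0,\ h\in\R^n}\frac{t^{a-1}\,dt\,dh}{(1+t+|h|^2)^{c}}
=\pi^{n/2}\,\frac{\Gamma(a)\Gamma(b)}{\Gamma(c)}.\tag{2.4}
\end{equation}
(Insert $\Gamma(c)x^{-c}=\int_0^\infty u^{c-1}e^{-ux}du$ and integrate over $t$ and $h$
first.) By Lemma 2.1, the integral (0.1) is the product of $p$ integrals (2.4), with
$n=m+2k-2$, $a=\lambda_k-\frac{q+k}2+1$ and $c=\sigma_k-p+k$. \qed

\sect{\S 3. Calculation for All Ten Series}

{\bf 3.1. The substitution.} Rows over $\A$ form a real Euclidean space with scalar
product $\langle x,y\rangle=\re xy^*$. A matrix $X$ acts on rows from the right, and its
adjoint operator is $X^*$. Let $\detR X$ be the real determinant of this action.

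\smallskip

{\sc Lemma 3.1.} {\it In the setting of {\rm 0.2} there are global coordinates
$t_k>0$, $h_k\in\R^{n_k}$, $\gamma_k\in E$ in which}
$$z_k=1+t_k+|h_k|^2+\gamma_k,\qquad
dT\,dS\,dL=\prod_{k=1}^p t_k^{d(p-k)/2}|z_k|^{D(p-k)/2}\,dt_k\,dh_k\,d\gamma_k.$$

{\sc Proof.} Keep the notation of Lemma 2.1, with $*$ in place of transposition. The
exponent in (2.1) becomes $d(p-k)/2$, and (2.2) becomes $\re yZy^*=|y|^2+|yW|^2$. So the
corners of $Z$ are again invertible, with $\detR$ positive.

The map $X\mapsto X_{\rm even}^*-X_{\rm odd}^*$ reverses products and fixes $Z$.
It therefore fixes the pivots, which means that $z_k\in\R\oplus E$. Then
$z_kz_k^*=|z_k|^2$, and Gaussian elimination gives
\begin{equation}
\detR Z_0=|z_1\cdots z_{k-1}|^D.\tag{3.1}
\end{equation}

The variables of the $k$-th row are now $t_k$, an even row $w$, an odd row $v$, and
$S_{kk}\in E$. The $E$-component $\gamma_k$ of $z_k$ is $S_{kk}$ plus a function of $w$,
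$v$ and the earlier rows. So we may replace $S_{kk}$ by $\gamma_k$, with Jacobian $1$.
Define rows $\xi,\eta$ over $\A$ by (2.3). Exactly as before,
$$\re z_k=1+t_k+|\eta|^2+|\xi|^2.$$
The only new point is that $(\eta,\xi)$ now ranges over a subspace. With
$S_0=[S]_{k-1}$, equations (2.3) are equivalent to
\begin{equation}
(\eta,\xi)(1+\Sigma)=(w,-v),\qquad
\Sigma=\begin{pmatrix}0&W_0^*\\-W_0&S_0\end{pmatrix}=-\Sigma^*.\tag{3.2}
\end{equation}
The vector $x=(w,-v)$ ranges over the space $V$ of all pairs (even row, odd row), of
dimension $n_k$. Its orthogonal complement $V'$ consists of the pairs (odd row, even row).
As $W_0$ is even and $S_0$ is odd, $\Sigma$ maps $V$ to $V'$ and $V'$ to $V$. So its real
matrix on $V\oplus V'$ has the form
$\left(\begin{smallmatrix}0&U\\-U^t&0\end{smallmatrix}\right)$, and
$$|\eta|^2+|\xi|^2=\langle x(1-\Sigma^2)^{-1},x\rangle=|h_k|^2,\qquad\mbox{where}\quad
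h_k=x(1+UU^t)^{-1/2}\in V.$$
Taking a Schur complement in each of the two block forms of $1+\Sigma$, we find
\begin{equation}
\det(1+UU^t)=\detR(1+\Sigma)=\detR Z_0.\tag{3.3}
\end{equation}
By (3.1), $dw\,dv=|z_1\cdots z_{k-1}|^{D/2}dh_k$. It remains to multiply over $k$. \qed

{\bf 3.2. Proof of Theorem 0.2.} By Lemma 3.1 the integral (0.2) is a product, whose
$k$-th factor is
$$\int t^{a_k-1}\,|y+\gamma|^{-\omega_k}\,d\gamma\,dt\,dh,\qquad y=1+t+|h|^2.$$
For (0.3), replace $|y+\gamma|^{-\omega_k}$ by $(y+\gamma)^{-\sigma'_k}(y-\gamma)^{-\tau'_k}$.
Integrate over $\gamma$ by the beta-integrals of Euler and Cauchy:
\begin{align*}
\int_{\R^e}(y^2+|\gamma|^2)^{-\omega/2}\,d\gamma
&=\pi^{e/2}\,\frac{\Gamma((\omega-e)/2)}{\Gamma(\omega/2)}\,y^{e-\omega}
&&(\re\omega>e),\\
\int_\R(y+iu)^{-\sigma}(y-iu)^{-\tau}\,du
&=2\pi\,\frac{\Gamma(\sigma+\tau-1)}{\Gamma(\sigma)\Gamma(\tau)}\,(2y)^{1-\sigma-\tau}
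&&(\re(\sigma+\tau)>1).
\end{align*}
What is left is (2.4), because $\omega_k-e=a_k+b_k+n_k/2$ and, for $e=1$,
$\sigma_k'+\tau_k'-1=a_k+(b_k+\tau_k)+n_k/2$. \qed

{\bf 3.3. Comparison with the list in \cite{N}.}
For $\U(p,q,\K)$ apply the homomorphism $\eps\mapsto1$. It turns $S$ into an arbitrary
anti-hermitian matrix over $\K$, and it preserves pivots and their absolute values. For
$\Sp(2p,\R)$ and $\Sp(2p,\C)$ we have $\A=\C$ and $\A=\Hq$, and $S$ is a symmetric matrix
over $\K$ times $\eps={\bf i}$ or $\eps={\bf j}$. The quaternionic determinant of $[Z]_k$ is
$|z_1\cdots z_k|$.

For $\Or(2p,\C)$ and $\SOS(4p)$, the algebra $\A$ consists of all real, respectively
complex, $2\times2$ matrices, with $\eps={\rm diag}(1,-1)$, respectively $\eps=i$. Let $J$
denote block diagonal matrices with blocks
$\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The even elements are those
with $J^{-1}\bar uJ=u$. The condition $J^{-1}R^tJ=R$ of \cite{N} then says that the even part
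of $R$ is hermitian and the odd part is anti-hermitian. The pivots are scalar blocks, so
the ordinary minor of $Z$ of order $2k$ is $(z_1\cdots z_k)^2$.

For $\Or(2p+1,\C)$ and $\SOS(4p+2)$, the matrices in \cite[(0.16)]{N} are
$$\widetilde R=\begin{pmatrix}1_2&F'\\F&R\end{pmatrix},\qquad
F=(0\ \ f),\qquad F'=J^{-1}F^tJ,$$
where $f$ is a column of length $2p$. Since $FF'=0$, the minor of $1+\widetilde R$ of order
$2k+2$ is $4$ times the minor of $1+R$ of order $2k$. The even part $L$ of $F$ ranges
bijectively over $\K^p$, and the Schur complement of $1_2$ in
$\frac12(\widetilde R+\widetilde R^*)$ is $\frac12(R+R^*)-LL^*=T$. So these integrals are
our case $m=1$, up to the powers of $2$ left unspecified in \cite{N}.

\smallskip

{\sc Remark.} Theorem 0.2 corrects the following misprints in the arXiv text of \cite{N}:
the powers of $2$ and $\pi$ in its (0.6)--(0.9); the index of $\sigma$ in the denominator of
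its (0.6); the denominators of its (0.14) and (0.17), which should be
$\Gamma(\sigma_k-2(n-k))$; and the shift $+2$ in its (0.18), which should be $+1$.

\sect{\S 4. The Plancherel Formula}

{\bf 4.1. Inversion.} Let $G=\Or(p,q)$. On the chamber $s_1\ge\dots\ge s_p\ge0$ consider the
Gindikin--Karpelevich measure for the roots found in 1.3:
$$d\mu(s)=\prod_{k}\left|\frac{\Gamma(\frac m2+2is_k)}{\Gamma(2is_k)}\right|^2
\prod_{k<l}\prod_{\pm}
\left|\frac{\Gamma(\frac12+i(s_k\pm s_l))}{\Gamma(i(s_k\pm s_l))}\right|^2ds.$$
Its density grows polynomially. For a $K$-invariant function $f$ on $G/K$ put
$$\widehat f(s)=\int f\varphi_{-s}\,d\nu=\int fu_{-s}\,d\nu.$$
We use the following standard facts (\cite[Ch.~IV]{He}, \cite{GK}).

\smallskip

(i) $|\varphi_s|\le\varphi_0\le1$, and $f*\varphi_s=\widehat f(s)\varphi_s$ whenever
$\int|f|\varphi_0\,d\nu<\infty$. The latter is the product formula for spherical functions,
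integrated against $f$.

(ii) There is a constant $c>0$, depending only on $p,q$, such that for smooth compactly
supported $K$-invariant $f$ we have $\widehat f\in L^1(\mu)$ and
\begin{equation}
f=c\int\widehat f(s)\,\varphi_s\,d\mu(s).\tag{4.1}
\end{equation}
(Formula (4.1) is usually stated for the identity component of $G$. Averaging over $K$ gives
the form above, in which the integrand is invariant under all signed permutations of $s$.)

\smallskip

{\sc Lemma 4.1.} {\it Formula {\rm(4.1)} holds for every continuous $K$-invariant $f$ with
$\int|f|\varphi_0\,d\nu<\infty$ and $\widehat f\in L^1(\mu)$.}

{\sc Proof.} Let $\psi\ge0$ be smooth, compactly supported and $K$-invariant, with
$\int\psi\,d\nu=1$. Convolve formula (4.1) for $\psi$ with $f$. By (i), Fubini's theorem
applies, and $f*\psi=c\int\widehat f\,\widehat\psi\,\varphi_s\,d\mu$. Now shrink the support of
$\psi$ to $o$. Then $f*\psi\to f$ and $\widehat\psi\to1$ pointwise, with
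$|\widehat\psi|\le1$. \qed

{\bf 4.2. The formula.}
{\sc Theorem 4.2.} {\it Let $\beta=\alpha-\frac{p+q}4+\frac12>0$. Then
\begin{equation}
\cB_\alpha(P)=\frac{C_{p,q}\,4^{p\alpha}}{\prod_{k=1}^p\Gamma(2\alpha-p+k)}
\int\limits_{s_1\ge\dots\ge s_p\ge0}\ \prod_{k=1}^p|\Gamma(\beta+is_k)|^2\,
\varphi_s(P)\,d\mu(s),\tag{4.2}
\end{equation}
where $C_{p,q}$ does not depend on $\alpha$.}

\smallskip

{\sc Proof.} By (1.1) and (1.2), $\widehat\cB_\alpha(s)$ is $4^{p\alpha}$ times the integral (0.1) with
$\lambda_k=\alpha+\rho_k/2-is_k$ and $\sigma_k=2\alpha$. The arguments in the numerator of
(0.1) are then $\beta\mp is_k$, so
$$\widehat\cB_\alpha(s)=\pi^{p(q-1)/2}\,4^{p\alpha}
\prod_{k=1}^p\frac{|\Gamma(\beta+is_k)|^2}{\Gamma(2\alpha-p+k)}.$$
At $s=0$ this shows that $\int\cB_\alpha\varphi_0\,d\nu<\infty$. By Stirling's formula
$\widehat\cB_\alpha$ decays exponentially, so it lies in $L^1(\mu)$. Apply Lemma 4.1. \qed

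The kernel representation is generated by a $K$-fixed vector with matrix element
$\cB_\alpha$. Thus (4.2) gives its Plancherel measure on the spherical principal series.
The whole range $\beta>0$ is obtained at once, with no continuation in $\alpha$.

\smallskip

{\sc Remark.} This is Theorem 9.1 of \cite{N}, with the normalization corrected. The printed
formula (9.2) there omits the factor $C_{p,q}4^{p\alpha}$, and it has $is_k$ for $2is_k$ in the
first product of $\mu$. The factor $2$ is needed because the Harish-Chandra parameter is $2s$.

\medskip

{\bf 4.3. The constant.} The constant is not computed in \cite{N}. As a supplement we show that
\begin{equation}
C_{p,q}^{-1}=2^{pm+p(p-1)/2}\prod_{k=1}^p
\Gamma\Bigl(\frac k2\Bigr)\Gamma\Bigl(\frac{m+k}2\Bigr).\tag{4.3}
\end{equation}
Put $P=o$ and $s=\sqrt\beta\,y$ in (4.2), and let $\beta\to\infty$ (compare the limit
argument in \cite{Z2}). By Stirling's formula,
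$$\prod_{k=1}^p\frac{4^\alpha\,\Gamma(\beta)^2}{\Gamma(2\alpha-p+k)}
\sim(4\pi)^{p/2}\,2^{p(p-1)/2}\,\beta^{-pq/2}.$$
The density of $\beta^{-pq/2}d\mu$ with respect to $dy$ is bounded by a fixed polynomial and
tends to $2^{pm}\prod y_k^m\prod_{k<l}(y_k^2-y_l^2)$. Next,
$$\left|\frac{\Gamma(\beta+i\sqrt\beta\,y_k)}{\Gamma(\beta)}\right|^2
=\prod_{n\ge0}\Bigl(1+\frac{\beta y_k^2}{(\beta+n)^2}\Bigr)^{-1}\longrightarrow e^{-y_k^2}.$$
Keeping only the factors with $n\le\beta$ bounds this product by $(1+y_k^2/4\beta)^{-\beta}$,
which decreases in $\beta$. So dominated convergence applies, and (4.3) follows from the
Laguerre form of Selberg's integral \cite[Ch.~17]{Me}:
$$\int\limits_{y_1\ge\dots\ge y_p\ge0}e^{-|y|^2}\prod_k y_k^m\prod_{k<l}(y_k^2-y_l^2)\,dy
=(4\pi)^{-p/2}\prod_{k=1}^p\Gamma\Bigl(\frac k2\Bigr)\Gamma\Bigl(\frac{m+k}2\Bigr).$$

\end{document}
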